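\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Cov}{Cov}

\title{Orthogonal and Symplectic Matrices and Gaussian\\
Multiplicative Chaos: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Forkel and Keating proved that normalized powers of the characteristic polynomial of a Haar distributed orthogonal or symplectic matrix converge to Gaussian multiplicative chaos. We give a short proof which uses no Riemann-Hilbert analysis, no Painlev\'e transcendents and no Fisher-Hartwig formula. The logarithm of the normalized two-point function is an average of covariances in tilted ensembles, and these are controlled by the extremal property of orthogonal polynomials. The proof gives convergence on the whole circle for $\alpha>-1/4$ and $\alpha^2-\beta^2<1/2$, which contains both theorems of Forkel and Keating.
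\end{abstract}

\section{Introduction}

The logarithm of the characteristic polynomial of a large random unitary matrix approximates a log-correlated Gaussian field, as was shown by Hughes, Keating and O'Connell \cite{HKO}. Webb \cite{Webb} found that its normalized exponentials converge, in the $L^2$-phase, to the Gaussian multiplicative chaos (GMC) of Kahane \cite{Kahane}, and Nikula, Saksman and Webb \cite{NSW} then treated the remaining subcritical powers. The counterpart of Webb's theorem for the orthogonal and symplectic groups is due to Forkel and Keating \cite{FK}. It is the main theorem of Chapter 3 of Forkel's thesis \cite{Forkel}, and the determinant asymptotics of Chapter 2 there were developed in order to prove it.

In that proof, the only one known to us, each expectation in a second moment is evaluated as a Toeplitz+Hankel determinant. This takes three results based on Riemann-Hilbert analysis. Separated singularities are covered by Deift, Its and Krasovsky \cite{DIK}. For merging singularities Forkel and Keating derive an expansion involving Painlev\'e V, modelled on that of Claeys and Krasovsky \cite{CK}. Near $\pm1$ they use the bounds of Claeys, Glesner, Minakov and Yang \cite{CGMY}, which build on those of Fahs \cite{Fahs}. Probabilistic methods have since been developed for circular ensembles, by Bourgade and Falconet \cite{BF}, by Lambert and Najnudel \cite{LN}, and by Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN}. Those works concern rotation invariant models, and we do not use them.

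Our aim is to prove the theorem without finding the asymptotics of any singular determinant. The second moment only involves quotients of the form $\E(e^{X+Y})/(\E e^X\,\E e^Y)$, and the logarithm of such a quotient is an average of covariances of $X$ and $Y$ under tilted measures. In our case the tilted measures are orthogonal polynomial ensembles, so by the Christoffel-Darboux formula each covariance involves just two orthogonal polynomials. A rough $L^2$ estimate for these polynomials turns out to be enough, even when singularities merge. We obtain it from their extremal property with a single trial polynomial.

Several of the ingredients are known. The reduction to a second moment by Fourier truncation, with its use of Fatou's lemma, is Webb's \cite{Webb} and is also followed in \cite{FK}. Differentiating a Laplace transform and working in the tilted ensemble is a familiar route to central limit theorems \cite{Johansson,Shcherbina}, as is estimating variances through the Christoffel-Darboux formula \cite{PS,BD,Lambert}. Closest in spirit are Basor's localization theorem \cite{Basor}, which decouples fixed singularities of Toeplitz determinants by operator theory, and the relative Szeg\H{o} theorem of Duits and Kozhan \cite{DK}, which concerns smooth perturbations of general weights. The $L^2$ argument in Section \ref{section:OP} is a quantitative version of Szeg\H{o}'s \cite[Chapter XII]{Szego}, and pointwise bounds of the type proved there go back to Badkov \cite{Badkov} for fixed root singularities. What we add is a covariance estimate in which both the weight and the test functions are singular, and the singularities may merge.

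\section{Statement of Results and Strategy of Proof}

Let $U$ be Haar distributed on $G$, which is one of $O(N)$, $SO(N)$, $Sp(2N)$ or the coset $SO^-(N)=O(N)\setminus SO(N)$. Put $p(\theta)=\det(I-e^{-i\theta}U)$, and let $\log p(\theta)$ be the sum of the principal values of $\log(1-e^{-i\theta}\lambda)$ over the eigenvalues $\lambda$ of $U$. Throughout, $\alpha\in\mathbb R$, $\beta\in i\mathbb R$ and $s:=\alpha+\beta$, so that $|s|^2=\alpha^2-\beta^2$.

\begin{definition}
On $S^1=\mathbb R/2\pi\mathbb Z$ we set
\begin{equation}
f(\theta):=|p(\theta)|^{2\alpha}e^{2i\beta\Im\log p(\theta)}=e^{2\Re(s\log p(\theta))},
\qquad
\mu_G(\mathrm d\theta):=\frac{f(\theta)}{\E_Gf(\theta)}\dd\theta .
\end{equation}
\end{definition}

To describe the limit, let $\mathcal N_1,\mathcal N_2,\dots$ be independent standard real Gaussians, and let $b_j(\theta):=2\Re(se^{-ij\theta})=2\alpha\cos j\theta-2i\beta\sin j\theta$. Set
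\begin{equation}
\mu^{(k)}(\mathrm d\theta):=\exp\Big(\sum_{j=1}^k\frac{b_j(\theta)}{\sqrt j}\mathcal N_j-\frac12\mathcal C_k(\theta,\theta)\Big)\dd\theta,
\qquad
\mathcal C_k(\theta,\theta'):=\sum_{j=1}^k\frac{b_j(\theta)b_j(\theta')}{j}.
\end{equation}
These measures form a non-negative martingale in $k$. Their almost sure weak limit is, by definition, the GMC measure $\mu$, called $\mu_{\alpha,\beta}$ in \cite{FK,Forkel}. For distinct $\theta,\theta'\in(0,\pi)$ the limit $\mathcal C(\theta,\theta'):=\lim_k\mathcal C_k(\theta,\theta')$ exists by Dirichlet's test.

\begin{theorem}\label{thm:main}
Suppose that $\alpha>-1/4$ and $\alpha^2-\beta^2<1/2$, and let $G$ run through one of the sequences $O(N)$, $SO(N)$, $SO^-(N)$, $Sp(2N)$. Then, as $N\to\infty$, $\mu_G$ converges in distribution to $\mu$ in the space of finite measures on $S^1$ with the weak topology. The same is true when the measures are regarded as measures on $[0,2\pi)$, or are restricted to $I_\epsilon:=(\epsilon,\pi-\epsilon)\cup(\pi+\epsilon,2\pi-\epsilon)$ with $0<\epsilon<\pi/2$.
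\end{theorem}

\begin{remark}
For $O(N)$ and $Sp(2N)$, Forkel and Keating prove this on $I_\epsilon$ under the same hypotheses, and on $[0,2\pi)$ under the further condition $0\le\alpha<1/2$; see \cite[Section 3.1]{Forkel}. Theorem \ref{thm:main} contains both statements. Our method does not give their Painlev\'e expansion, which is of interest in its own right.
\end{remark}

We assume the hypotheses of Theorem \ref{thm:main} from now on, and write $u=2\cos x$ and $v=2\cos y$. For a function $V$ on $(0,\pi)$, let $\E_{n,V}$ denote expectation for the probability density proportional to
\begin{equation}\label{eqn:OPE}
\prod_{1\le i<j\le n}(2\cos x_i-2\cos x_j)^2\prod_{j=1}^ne^{V(x_j)}
\end{equation}
on $(0,\pi)^n$, and put $L(A):=\sum_jA(x_j)$. By Weyl's formula \cite[Chapter 3]{Meckes}, the $n$ nontrivial eigenangles of $U$ have the law (\ref{eqn:OPE}) with $V=V_G:=a_+\log(2-u)+a_-\log(2+u)$, where
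\begin{center}
\begin{tabular}{c|ccccc}
$G$&$SO(2n)$&$SO(2n+1)$&$SO^-(2n+1)$&$SO^-(2n+2)$&$Sp(2n)$\\\hline
$(a_+,a_-)$&$(0,0)$&$(1,0)$&$(0,1)$&$(1,1)$&$(1,1)$
\end{tabular}
\end{center}
In the four orthogonal cases there are also $a_\pm$ fixed eigenvalues at $\pm1$. A pair of eigenvalues $e^{\pm ix}$ contributes to $\log f(\theta)$ the amount
\begin{equation}\label{eqn:ell}
\ell_\theta(x):=2\Re\Big(s\log(1-e^{i(x-\theta)})+s\log(1-e^{-i(x+\theta)})\Big)=-\sum_{j\ge1}\frac{b_j(\theta)}{j}\,2\cos jx .
\end{equation}
For $\theta\in(0,\pi)$ and $x\in[0,\pi]\setminus\{\theta\}$ this equals
\begin{equation}\label{eqn:ell explicit}
\ell_\theta(x)=2\alpha\log|2\cos x-2\cos\theta|+2i\beta(\pi1_{x<\theta}-\theta).
\end{equation}
The fixed eigenvalues cancel in the normalization. So for each of the five families in the table, $\mu_G$ is the measure
\begin{equation}
\mu_n(\mathrm d\theta):=\frac{e^{L(\ell_\theta)}}{\E_{n,V_G}e^{L(\ell_\theta)}}\dd\theta .
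\end{equation}
Let $\ell^{(k)}_\theta$ be the sum of the first $k$ terms of the series (\ref{eqn:ell}), and define $\mu_n^{(k)}$ in the same way from $\ell_\theta^{(k)}$. We write $\mu_n(g)$ for $\int g\dd\mu_n$.\\

\noindent\textbf{Proof strategy:} The theorem is a consequence of the following three lemmas, which are proved in Sections \ref{section:L2}, \ref{section:second} and \ref{section:O}. In the first two, $G$ runs through any one family in the table.

\begin{lemma}[The $L^2$-limit]\label{lemma:L2}
If $g\ge0$ is bounded, measurable and supported in $[\epsilon,\pi-\epsilon]$ for some $\epsilon>0$, then
$\lim_{k\to\infty}\limsup_{n\to\infty}\E\big(\mu_n(g)-\mu_n^{(k)}(g)\big)^2=0$.
\end{lemma}

\begin{lemma}[The limit at fixed $k$]\label{lemma:second}
If $g\ge0$ is continuous on $S^1$, then $\mu_n^{(k)}(g)\to\mu^{(k)}(g)$ in distribution as $n\to\infty$.
\end{lemma}

\begin{lemma}[The two components]\label{lemma:O}
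If $\theta\in(0,\pi)$, then $\E_{SO(N)}f(\theta)/\E_{SO^-(N)}f(\theta)\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use two standard facts. Random finite measures on a compact metric space converge in distribution if their integrals against each continuous $g\ge0$ do \cite[Theorem 4.2]{Kal1}. Further, real random variables $\xi_n$ converge in distribution to $\xi$ if $\lim_k\limsup_n\E|\xi_n-\xi_n^k|=0$, where $\xi_n^k\to\xi^k$ as $n\to\infty$ and $\xi^k\to\xi$ as $k\to\infty$ in distribution \cite[Theorem 4.28]{Kal2}.

Changing $\theta$ to $-\theta$ has the same effect as changing $\beta$ to $-\beta$, so Lemmas \ref{lemma:L2} and \ref{lemma:O} also hold on the lower half circle. Let $g\ge0$ be continuous. Both $\mu_n$ and $\mu_n^{(k)}$ have Lebesgue measure as their mean, so the complement of $I_\epsilon$ contributes at most $8\epsilon\|g\|_\infty$ to $\E|\mu_n(g)-\mu_n^{(k)}(g)|$. As $\epsilon$ is arbitrary, Lemma \ref{lemma:L2} gives
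\[
\lim_{k\to\infty}\limsup_{n\to\infty}\E|\mu_n(g)-\mu_n^{(k)}(g)|=0 .
\]
Together with Lemma \ref{lemma:second} and the definition of $\mu$, this proves convergence on $S^1$ for $SO(N)$, $SO^-(N)$ and $Sp(2N)$.

Write $SO^+=SO$. On the event $\det U=\pm1$, the measure $\mu_{O(N)}$ has the density
\[
w^\pm_N(\theta)=\frac{2\,\E_{SO^\pm(N)}f(\theta)}{\E_{SO^+(N)}f(\theta)+\E_{SO^-(N)}f(\theta)}\in[0,2]
\]
with respect to $\mu_{SO^\pm(N)}$. Given that event, the expected total variation of their difference is $\int|w_N^\pm-1|\dd\theta$, which tends to zero by Lemma \ref{lemma:O}. This settles $O(N)$.

Lastly, Fatou's lemma gives $\E\mu(J)\le|J|$ for open arcs $J$, so any given point is almost surely not an atom of $\mu$. Passing to $[0,2\pi)$ or to $I_\epsilon$ is continuous at measures with no atoms at the endpoints, and the continuous mapping theorem gives the last assertion.
\end{proof}

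\section{Asymptotics of the Orthogonal Polynomials}\label{section:OP}

Fix $\epsilon>0$. We call $V$ \emph{admissible} if
\begin{equation}\label{eqn:V}
V=a_+\log(2-u)+a_-\log(2+u)+t\ell_\theta+t'\ell_{\theta'}+\phi,\qquad\phi=\sum_{j=1}^k\phi_j\,2\cos jx,
\end{equation}
where $a_\pm\in[0,2]$, $t,t'\in[0,1]$, $\theta,\theta'\in[\epsilon,\pi-\epsilon]$ and $\phi_j\in\mathbb R$. A function of the same form as $\phi$ is called a cosine polynomial. Constants $C$, and those implied by $\OO$, may depend on $\alpha,\beta,\epsilon,k$ and an upper bound for the $|\phi_j|$, but on nothing else. In particular they do not depend on $|\theta-\theta'|$.

With $z=e^{ix}$ we have $e^{V(x)}=|D(z)|^2$, where
\begin{equation}\label{eqn:D}
D(z):=e^{\sum_j\phi_jz^j}(1-z)^{a_+}(1+z)^{a_-}(1-e^{-i\theta}z)^{ts}(1-e^{i\theta}z)^{t\bar s}(1-e^{-i\theta'}z)^{t's}(1-e^{i\theta'}z)^{t'\bar s}.
\end{equation}
This function lies in the Hardy space $H^2$ of the disc, has real Taylor coefficients, and satisfies $D(0)=1$. Let $P_n(u)$ be the monic orthogonal polynomials for $e^{V(x)}\dd x$ on $(0,\pi)$. Their zeros lie in $(-2,2)$. With $\|\cdot\|$ the norm of $L^2(0,\pi)$, put
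\begin{equation}
\psi_n(x):=|D(z)|P_n(u),\qquad\gamma_n:=\|\psi_n\|^2,\qquad\chi_n(x):=2\Re\Big(z^n\frac{D(z)}{|D(z)|}\Big).
\end{equation}
To allow for negative $\alpha$, let $\nu:=\max(0,-\alpha)<1/4$ and
\begin{equation}
\omega_n(x):=\Big(1+\frac1{n|x-\theta|}\Big)^{2\nu}\Big(1+\frac1{n|x-\theta'|}\Big)^{2\nu}
\le\sum_{\vartheta\in\{\theta,\theta'\}}\Big(1+\frac1{n|x-\vartheta|}\Big)^{4\nu}.
\end{equation}
For $\alpha\ge0$ we simply have $\omega_n=1$. Let $d(x)$ be the distance from $x$ to $\{0,\theta,\theta',\pi\}$.

\begin{lemma}\label{lemma:trial}
For each $n\ge1$ there is a real polynomial $\Pi$ of degree at most $n$ with $\Pi(0)=1$ and $\|D\Pi-1\|^2\le C/n$.
\end{lemma}

\begin{proof}
Let $|\sigma|\le1/3$ and $m\ge1$, write $(1-z)^{-\sigma}=\sum_jc_jz^j$, and let $S_m(z)=\sum_{j\le m}c_jz^j$. We have $c_j=\frac\sigma j\prod_{i=1}^{j-1}(1+\sigma/i)$ and $S_m(1)=\prod_{i=1}^m(1+\sigma/i)$. Hence, for $j\ge1$,
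\[
|c_j|\le Cj^{\Re\sigma-1},\qquad|c_{j+1}-c_j|\le Cj^{\Re\sigma-2},\qquad|S_m(1)|\le Cm^{\Re\sigma}.
\]
For $|z|=1$, summation by parts bounds the tail $\sum_{j>m}c_jz^j$ by $Cm^{\Re\sigma-1}/|1-z|$. Also $|S_m(z)-S_m(1)|\le|1-z|\sum_{j\le m}j|c_j|\le C|1-z|m^{\Re\sigma+1}$. These two bounds give
\begin{equation}\label{eqn:Taylor}
\begin{aligned}
|(1-z)^\sigma S_m(z)-1|&\le C(m|1-z|)^{-2/3}&&\text{if }m|1-z|\ge1,\\
|(1-z)^\sigma S_m(z)|&\le C(m|1-z|)^{\Re\sigma}&&\text{if }m|1-z|\le1.
\end{aligned}
\end{equation}

If $n<37$ take $\Pi=1$. Otherwise let $m=\lfloor n/37\rfloor$, and split each of the six powers in (\ref{eqn:D}) into six equal factors, so that all exponents have modulus at most $1/3$. Together with the exponential, $D$ is now a product of $37$ factors. Let $\Pi$ be the product of the Taylor polynomials of degree $m$ of their reciprocals. It is real, since the non-real factors come in conjugate pairs.

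The exponential is approximated with a uniform error $\OO(1/m)$, and (\ref{eqn:Taylor}) applies to the other factors after a rotation. Thus $|D\Pi|^2\le C\omega_n$ on $(0,\pi)$, and $|D\Pi-1|\le C(nd(x))^{-2/3}$ where $d(x)\ge1/n$. Since $4\nu<1$,
\[
\|D\Pi-1\|^2\le C\int_{d<1/n}\omega_n\dd x+C\int_{d\ge1/n}(nd(x))^{-4/3}\dd x\le\frac Cn.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:OP}
Let $V$ be admissible and $n\ge1$.
\begin{enumerate}
\item[(a)] $\|\psi_n-\chi_n\|^2\le C/n$. Moreover $\gamma_n\ge\pi$ and $\gamma_n=2\pi+\OO(n^{-1/2})$.
\item[(b)] $\psi_n(x)^2\le C\omega_n(x)$ on $(0,\pi)$.
\item[(c)] Let $n\ge2$, $j,m\in\{n-1,n\}$ and $h\ge1/n$. For every interval $J\subset(0,\pi)$ of length at most $h$,
\[
\int_J\psi_j\psi_m\dd x=\int_J2\cos((j-m)x)\dd x+\OO\big(\sqrt{h/n}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $Q(u)=q_nu^n+\dots+q_0$ be real. The function $z^nQ(z+1/z)D(z)$ lies in $H^2$ and equals $q_n$ at the origin, so
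\begin{equation}\label{eqn:pairing}
\int_0^\pi|D|\,Q\,\chi_n\dd x=\int_{-\pi}^\pi z^nQ(z+1/z)D(z)\dd x=2\pi q_n .
\end{equation}
Hence $\chi_n$, like $\psi_n$, is orthogonal to $|D|Q$ whenever $\deg Q<n$. By Pythagoras' theorem, $P_n$ minimizes $\||D|Q-\chi_n\|$ among monic $Q$ of degree $n$. One such polynomial is $Q(u)=2\Re(z^{-n}\Pi(z))$, and for it
\[
|D|Q-\chi_n=2\Re\Big(z^{-n}\frac{|D|}{D}(D\Pi-1)\Big).
\]
Lemma \ref{lemma:trial} now gives the first bound. By (\ref{eqn:pairing}) we have $\int_0^\pi\psi_n\chi_n=2\pi$. As $|\chi_n|\le2$, the Cauchy-Schwarz inequality gives $\gamma_n\ge\pi$, and also $\gamma_n-2\pi=\int_0^\pi\psi_n(\psi_n-\chi_n)=\OO(n^{-1/2})$.

(b) Let $\Phi(z)=z^nP_n(z+1/z)$ and $r=1-1/(2n)$. The function $D\Phi\in H^2$ has modulus $|\psi_n|$ on the circle, where $\psi_n$ is extended evenly. So $|D(rz)\Phi(rz)|^2$ is at most the Poisson integral of $\psi_n^2\le8+2(\psi_n-\chi_n)^2$. The Poisson kernel at radius $r$ is at most $Cn$, and (a) yields $|D(rz)\Phi(rz)|\le C$.

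To return to the circle, use $|1-rw|^2=(1-r)^2+r|1-w|^2$ for $|w|=1$. All $2n$ zeros of $\Phi$ lie on the circle, so this identity gives $|\Phi(z)|\le r^{-n}|\Phi(rz)|\le2|\Phi(rz)|$. Applied to each power in (\ref{eqn:D}), it also gives $|D(z)/D(rz)|^2\le C\omega_n(x)$. Multiplying these bounds proves (b).

(c) By (a) and Cauchy-Schwarz, replacing $\psi_j\psi_m$ by $\chi_j\chi_m$ changes the integral by $\OO(\sqrt{h/n})$. With $T=D^2/|D|^2$ we have
\[
\chi_j\chi_m=2\cos((j-m)x)+2\Re(z^{j+m}T),\qquad|T|=1,\qquad|\partial_xT|\le C/d(x).
\]
The part of $J$ where $d<1/n$ has length $\OO(1/n)$, and the rest consists of at most three intervals. Integrating by parts on these gives $\int_Jz^{j+m}T\dd x=\OO(n^{-1}\log(2+nh))=\OO(\sqrt{h/n})$.
\end{proof}

For $n=0$ we note that $\psi_0^2=e^V\le C\omega_1$. Also $\gamma_0\ge\pi$ by Jensen's inequality, because $V$ has mean zero.

\section{Asymptotics of the Covariances}\label{section:cov}

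In this section $n\ge2$, and $V$ is admissible with $a_\pm\le1$ and $\theta\ne\theta'$. Write $\Cov_{n,V}(A,B)$ for the covariance of $L(A)$ and $L(B)$ under $\E_{n,V}$. The points (\ref{eqn:OPE}) form a determinantal process with projection kernel $K_n(x,y)=\sum_{j<n}\psi_j(x)\psi_j(y)/\gamma_j$. We use two classical identities \cite{PS,Szego}. The first, for $A,B\in L^2(K_n(x,x)\dd x)$, is
\begin{equation}\label{eqn:cov}
\Cov_{n,V}(A,B)=\frac12\iint\big(A(x)-A(y)\big)\big(B(x)-B(y)\big)K_n(x,y)^2=\iint\nabla A\,\nabla B\,\rho_n,
\end{equation}
where the integrals are over $(0,\pi)^2$, $\nabla A:=(A(x)-A(y))/(u-v)$ and $\rho_n:=\frac12(u-v)^2K_n^2$. The second is the Christoffel-Darboux formula, which gives
\begin{equation}\label{eqn:CD}
\rho_n(x,y)=\frac{\big(\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)\big)^2}{2\gamma_{n-1}^2}.
\end{equation}
The weak limit of $\rho_n$ does not depend on $V$. It is
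\begin{equation}\label{eqn:rho}
\rho(x,y):=\frac{4-uv}{4\pi^2}=\frac{(u-v)^2}{4\pi^2}\Big(\frac1{|e^{ix}-e^{iy}|^2}+\frac1{|e^{ix}-e^{-iy}|^2}\Big).
\end{equation}

\begin{lemma}\label{lemma:kernel}
We have
\begin{equation}\label{eqn:bounds}
K_n(x,y)^2\le Cn^2\omega_n(x)\omega_n(y),\qquad\rho_n(x,y)\le C\rho(x,y)\,\omega_n(x)\omega_n(y).
\end{equation}
If $1/n\le h\le\pi$ and $J,J'\subset(0,\pi)$ are intervals of length at most $h$, then
\begin{equation}\label{eqn:rectangles}
\Big|\iint_{J\times J'}(\rho_n-\rho)\Big|\le\frac{Ch^2}{\sqrt{nh}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega_j\le(n/j)^{4\nu}\omega_n$ for $1\le j\le n$ and $4\nu<1$, Proposition \ref{prop:OP} gives $K_n(x,x)\le Cn\omega_n(x)$. The first bound follows from $K_n(x,y)^2\le K_n(x,x)K_n(y,y)$.

For the second we use Christoffel's transformation. Let $c=P_n(2)/P_{n-1}(2)$. Then $(P_n-cP_{n-1})/(u-2)$ is the monic orthogonal polynomial of degree $n-1$ for the weight $(2-u)e^V$, whose logarithm is again admissible. Proposition \ref{prop:OP}(b) for this weight gives $(\psi_n-c\psi_{n-1})^2\le C(2-u)\omega_n$. Replacing $\psi_n$ by $\psi_n-c\psi_{n-1}$ does not change (\ref{eqn:CD}), so $\rho_n\le C(4-u-v)\omega_n(x)\omega_n(y)$. The same argument at $-2$ gives the bound with $4+u+v$. It remains to note that $4-|u+v|\le4-uv$ on $[-2,2]^2$.

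For (\ref{eqn:rectangles}), expand the square in (\ref{eqn:CD}) and apply Proposition \ref{prop:OP}(a) and (c) in each variable. The main term is the integral of $(2\cdot2+2\cdot2-2uv)/(8\pi^2)=\rho$.
\end{proof}

We also need bounds on divided differences. For non-zero $\zeta,\zeta'$ in the closed upper half plane, with arguments in $[0,\pi]$,
\begin{equation}\label{eqn:log}
\Big|\frac{\log\zeta-\log\zeta'}{\zeta-\zeta'}\Big|\le C\,\frac{1+\big|\log|\zeta/\zeta'|\big|}{|\zeta|+|\zeta'|}\le\frac{C}{|\zeta\zeta'|^{1/2}} .
\end{equation}
Indeed, if $|\zeta-\zeta'|\le\frac12\max(|\zeta|,|\zeta'|)$ we integrate $1/\zeta$ along the segment, and otherwise we bound numerator and denominator separately.

For $1/2\le r\le1$, let $\ell_{\theta,r}$ be the series (\ref{eqn:ell}) with its $j$-th term multiplied by $r^j$. Up to an additive constant it equals $2\Re(s\log(\zeta_r-u))$, where $\zeta_r=re^{-i\theta}+r^{-1}e^{i\theta}$ has non-negative imaginary part. We have $|\zeta_r-u|\ge|x-\theta|/C$, and $|\zeta_1-u|\le2|x-\theta|$. Therefore (\ref{eqn:log}) gives
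\begin{equation}\label{eqn:nabla}
|\nabla\ell_\theta|\le C\,\frac{1+\big|\log|x-\theta|-\log|y-\theta|\big|}{|x-\theta|+|y-\theta|},\qquad
|\nabla\ell_{\theta,r}|\le\frac{C}{|x-\theta|^{1/2}|y-\theta|^{1/2}} .
\end{equation}
Since $4-uv\le2(4\pm(u+v))$, it also gives
\begin{equation}\label{eqn:nabla edge}
|\nabla\log(2\pm u)|\,\rho\le C\big(1+|\log\sin x|+|\log\sin y|\big).
\end{equation}
If $A$ is a cosine polynomial then it is a polynomial in $u$, and $\nabla A$ is bounded.

\subsection{Separated Singularities}

We define the coefficients $A_j$ of a function of mean zero by $A=\sum_{j\ge1}A_j\,2\cos jx$.

\begin{proposition}\label{prop:fixed}
Fix $\theta\ne\theta'$. Let $A$ be $\ell_\theta$ or a cosine polynomial, and let $B$ be $\ell_{\theta'}$, one of the functions $V_G$, or a cosine polynomial. Then
\[
\lim_{n\to\infty}\Cov_{n,V}(A,B)=\sum_{j\ge1}jA_jB_j .
\]
These covariances are bounded uniformly in $n$, $t$, $t'$, $a_\pm$ and bounded $\phi_1,\dots,\phi_k$.
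\end{proposition}

\begin{proof}
Let $W(x,y)=\rho(x,y)\omega_1(x)\omega_1(y)$. By (\ref{eqn:nabla}) and (\ref{eqn:nabla edge}), $|\nabla A\,\nabla B|\,W$ is at most a constant times $H(x)H(y)$, where
\[
H(x)=|x-\theta|^{-1/2-2\nu}|x-\theta'|^{-1/2-2\nu}\big(1+|\log\sin x|\big).
\]
This is integrable because $\theta\ne\theta'$ and $2\nu<1/2$. By (\ref{eqn:bounds}) we have $\rho_n\le CW$, which proves the uniform bound. By (\ref{eqn:rectangles}), $\iint F\rho_n\to\iint F\rho$ for step functions $F$. These are dense in $L^1(W\dd x\dd y)$, so the covariance converges to $\langle A,B\rangle:=\iint\nabla A\,\nabla B\,\rho$.

To evaluate this, we use Douglas' formula for the $H^{1/2}$ inner product. Suppose first that the $A_j$ decay exponentially, and extend $A$ and $B$ evenly. By (\ref{eqn:rho}), Parseval's identity, and the value of the integral of the Fej\'er kernel,
\begin{align*}
\langle A,B\rangle&=\frac1{8\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{(A(x+h)-A(x))(B(x+h)-B(x))}{|1-e^{ih}|^2}\dd x\dd h\\
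&=\sum_{j\ge1}A_jB_j\int_{-\pi}^\pi\frac{|1-e^{ijh}|^2}{|1-e^{ih}|^2}\frac{\mathrm dh}{2\pi}=\sum_{j\ge1}jA_jB_j .
\end{align*}
If $A=\ell_\theta$, apply this to $\ell_{\theta,r}$ and let $r\uparrow1$. The left side converges to $\langle A,B\rangle$ by (\ref{eqn:nabla}) and dominated convergence. The series $\sum jA_jB_j$ converges by Dirichlet's test, so the right side converges to it by Abel's theorem.
\end{proof}

\subsection{Merging Singularities}

\begin{proposition}\label{prop:merging}
For each $\kappa>2(\alpha^2-\beta^2)$ there is a constant $C_\kappa$, independent of $n,\theta,\theta',t,t'$ and $a_\pm$, such that
\[
\Cov_{n,V}(\ell_\theta,\ell_{\theta'})\le\kappa\log\frac1{|\theta-\theta'|}+C_\kappa .
\]
\end{proposition}

\begin{proof}
Let $\delta=|\theta-\theta'|+1/n$ and $F=\nabla\ell_\theta\nabla\ell_{\theta'}$, and let $\Omega_h$ be the set of $(x,y)\in(0,\pi)^2$ with $|x-\theta|\le h$ and $|y-\theta|\le h$. We split the integral $\iint F\rho_n$ in (\ref{eqn:cov}) into the central square $\Omega_{2\delta}$ and the shells $\Omega_{2h}\setminus\Omega_h$, where $h=2^j\delta<\pi$ and $j\ge1$. On each piece we substitute
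\[
x=\theta+h\xi,\qquad y=\theta+h\eta,\qquad\theta'=\theta+h\tau,
\]
taking $h=\delta$ on the central square, and we extend integrands by zero outside $(0,\pi)^2$. Always $nh\ge1$, $|\tau|\le1$ and $|\xi|,|\eta|\le2$, so
\begin{equation}\label{eqn:omega scaled}
\omega_n(x)\le C|\xi|^{-2\nu}|\xi-\tau|^{-2\nu}.
\end{equation}
Fix $q>1$ with $4\nu q<1$. By (\ref{eqn:omega scaled}), the function $\omega_n(x)\omega_n(y)$, and hence $\rho_n$, is bounded in $L^q(\mathrm d\xi\dd\eta)$.

\emph{The central square contributes $\OO(1)$.} If $|\theta-\theta'|\ge1/n$ then $|\tau|\ge1/2$. By (\ref{eqn:bounds}), (\ref{eqn:nabla}) with $r=1$, and (\ref{eqn:omega scaled}), the contribution is at most
\[
C\Big(\int_{-2}^2|\xi|^{-1/2-2\nu}|\xi-\tau|^{-1/2-2\nu}\dd\xi\Big)^2\le C .
\]
If $|\theta-\theta'|<1/n$ then $h<2/n$, and we use the first integral in (\ref{eqn:cov}). By (\ref{eqn:bounds}), $h^2K_n^2\le C\omega_n(x)\omega_n(y)$ is bounded in $L^q$. By (\ref{eqn:ell explicit}), $|\ell_\theta(x)-\ell_\theta(y)|\le C(1+|\log|\xi||+|\log|\eta||)$, and the same holds for $\ell_{\theta'}$ with $\xi-\tau$ and $\eta-\tau$. H\"older's inequality gives the claim.

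\emph{Each shell contributes $\OO(1)$.} Now $|\tau|\le1/2$, and $(\xi,\eta)$ lies in $\Sigma=\{1<\max(|\xi|,|\eta|)\le2\}$. Thus $|\xi|+|\eta|\ge1$ and $|\xi-\tau|+|\eta-\tau|\ge1/2$. By the first bound in (\ref{eqn:nabla}), $h^2F$ has only logarithmic singularities and is bounded in $L^p(\Sigma)$ for each $p<\infty$. We apply H\"older's inequality again.

\emph{The contribution of a shell tends to $2(\alpha^2-\beta^2)\log2$ as $h\to0$ and $h/\delta\to\infty$.} Take any sequence of triples $(n,V,h)$ with these two properties. Then $\tau\to0$ and $nh\to\infty$, and by passing to subsequences we may assume that $\theta\to\theta_*$. By (\ref{eqn:rectangles}) and the $L^q$ bound, $\rho_n$ converges weakly in $L^q(\Sigma)$ to the constant $\rho(\theta_*,\theta_*)=\sin^2\theta_*/\pi^2$. By (\ref{eqn:ell explicit}), $h^2F\to\Lambda^2/(4\sin^2\theta_*)$ almost everywhere, where
\[
\Lambda(\xi,\eta)=\frac{2\alpha\log|\xi/\eta|+2\pi i\beta(1_{\xi<0}-1_{\eta<0})}{\xi-\eta}.
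\]
Since $h^2F$ is bounded in every $L^p(\Sigma)$, it also converges in every $L^p(\Sigma)$. So the contribution tends to $(4\pi^2)^{-1}\iint_\Sigma\Lambda^2$. The function $\Lambda$ is symmetric and homogeneous of degree $-1$. Putting $\eta=w\xi$ on the half of $\Sigma$ where $|\eta|<|\xi|$, we find
\begin{align*}
\iint_\Sigma\Lambda^2&=2\log2\int_{-1}^1\big(\Lambda(1,w)^2+\Lambda(-1,-w)^2\big)\dd w\\
&=2\log2\int_{-1}^1\frac{8\alpha^2\log^2|w|-8\pi^2\beta^21_{w<0}}{(1-w)^2}\dd w=8\pi^2(\alpha^2-\beta^2)\log2 .
\end{align*}
Here we used $\int_{-1}^1(1-w)^{-2}\log^2|w|\dd w=\pi^2/3+\pi^2/6$, which follows by expanding in powers of $w$.

It follows that for some $M>1$ every shell with $M\delta\le h\le1/M$ contributes at most $\kappa\log2$. There are at most $\max(0,\log_2(1/\delta))$ of these, and the number of other shells is bounded in terms of $M$. As $|\theta-\theta'|\le\min(\delta,\pi)$, the proposition follows.
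\end{proof}

\section{The $L^2$-Limit}\label{section:L2}

We now pass from covariances to exponential moments. Let
\begin{equation}
\mathcal R_{n,V}(A,B):=\frac{\E_{n,V}e^{L(A)+L(B)}}{\E_{n,V}e^{L(A)}\;\E_{n,V}e^{L(B)}}.
\end{equation}
For the functions considered below, $\log\E_{n,V}e^{tL(A)+t'L(B)}$ is finite, and hence smooth, for $(t,t')$ in a neighborhood of $[0,1]^2$. Its mixed second derivative is the covariance under the tilted measure, so
\begin{equation}\label{eqn:interpolation}
\log\mathcal R_{n,V}(A,B)=\int_0^1\int_0^1\Cov_{n,V+tA+t'B}(A,B)\dd t\dd t'.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:L2}]
Write $\mathcal R_n=\mathcal R_{n,V_G}$. By Fubini's theorem,
\begin{multline}\label{eqn:three}
\E\big(\mu_n(g)-\mu_n^{(k)}(g)\big)^2\\
=\iint g(\theta)g(\theta')\Big(\mathcal R_n(\ell_\theta,\ell_{\theta'})-2\mathcal R_n(\ell_\theta,\ell^{(k)}_{\theta'})+\mathcal R_n(\ell_\theta^{(k)},\ell^{(k)}_{\theta'})\Big)\dd\theta\dd\theta'.
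\end{multline}
In each of the three cases the potentials in (\ref{eqn:interpolation}) are admissible with $a_\pm\le1$. For $\theta\ne\theta'$, Proposition \ref{prop:fixed} and bounded convergence in $(t,t')$ show that the three quotients tend to $e^{\mathcal C}$, $e^{\mathcal C_k}$ and $e^{\mathcal C_k}$ respectively, evaluated at $(\theta,\theta')$.

Choose $\kappa$ with $2(\alpha^2-\beta^2)<\kappa<1$. By Proposition \ref{prop:merging} and (\ref{eqn:interpolation}), the first quotient is at most $e^{C_\kappa}|\theta-\theta'|^{-\kappa}$, which is integrable. The third is bounded for fixed $k$, since $\nabla\ell_\theta^{(k)}$ and $\iint\rho_n$ are bounded. We apply dominated convergence to these two terms of (\ref{eqn:three}) and Fatou's lemma to the middle one. This gives
\[
0\le\limsup_{n\to\infty}\E\big(\mu_n(g)-\mu_n^{(k)}(g)\big)^2\le\iint g(\theta)g(\theta')\big(e^{\mathcal C(\theta,\theta')}-e^{\mathcal C_k(\theta,\theta')}\big)\dd\theta\dd\theta',
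\]
and $e^{\mathcal C}$ is integrable on $[\epsilon,\pi-\epsilon]^2$. Since $\mathcal C_k\to\mathcal C$ off the diagonal, a second application of Fatou's lemma shows that the right side has $\limsup$ at most zero as $k\to\infty$.
\end{proof}

\section{Proof of the Limit at Fixed $k$}\label{section:second}

Lemma \ref{lemma:second} rests on the central limit theorem for traces of Diaconis and Shahshahani \cite{DS}, together with convergence of exponential moments. Both follow at once from Section \ref{section:cov}.

\begin{proof}[Proof of Lemma \ref{lemma:second}]
Let $X_{n,j}=-j^{-1/2}\big(L(2\cos jx)-\E L(2\cos jx)\big)$ and $X_n=(X_{n,1},\dots,X_{n,k})$. For $c\in\mathbb R^k$ put $\phi=-\sum_jc_jj^{-1/2}\,2\cos jx$. The potentials $V_G+t\phi$ are admissible for any choice of $\theta\neq\theta'$, so Taylor's formula and Proposition \ref{prop:fixed} give
\[
\log\E e^{c\cdot X_n}=\int_0^1(1-t)\Cov_{n,V_G+t\phi}(\phi,\phi)\dd t\longrightarrow\frac{|c|^2}2 .
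\]
Hence $X_n\to(\mathcal N_1,\dots,\mathcal N_k)$ in distribution. The left side is convex in $c$, so the convergence in the display is locally uniform. With $c(\theta)=(b_j(\theta)/\sqrt j)_{j\le k}$ we therefore have
\[
\mu_n^{(k)}(g)=\int g(\theta)\frac{e^{c(\theta)\cdot X_n}}{\E e^{c(\theta)\cdot X_n}}\dd\theta=(1+o(1))\int g(\theta)e^{c(\theta)\cdot X_n-|c(\theta)|^2/2}\dd\theta,
\]
with a deterministic $o(1)$. The last integral is a continuous function of $X_n$, and its value at $(\mathcal N_1,\dots,\mathcal N_k)$ is $\mu^{(k)}(g)$.
\end{proof}

\section{The Two Components of the Orthogonal Group}\label{section:O}

\begin{proof}[Proof of Lemma \ref{lemma:O}]
Fix $\theta\in(0,\pi)$, choose $\epsilon$ with $\theta\in(\epsilon,\pi-\epsilon)$, and put $Z_n=\E_{n,0}e^{L(\ell_\theta)}$. Let $G$ belong to one of the four orthogonal families in the table. Including the fixed eigenvalues, we have
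\[
\E_Gf(\theta)=e^{\frac12(a_+\ell_\theta(0)+a_-\ell_\theta(\pi))}\,\E_{n,V_G}e^{L(\ell_\theta)}
=e^{\frac12(a_+\ell_\theta(0)+a_-\ell_\theta(\pi))}\,\mathcal R_{n,0}(\ell_\theta,V_G)\,Z_n .
\]
The coefficients of $V_G$ are $-(a_++(-1)^ja_-)/j$. We apply (\ref{eqn:interpolation}) and Proposition \ref{prop:fixed}, in which the point $\theta'$ is now arbitrary, and then (\ref{eqn:ell}). This gives
\[
\log\mathcal R_{n,0}(\ell_\theta,V_G)\longrightarrow\sum_{j\ge1}\frac{b_j(\theta)}j\big(a_++(-1)^ja_-\big)=-\frac12\big(a_+\ell_\theta(0)+a_-\ell_\theta(\pi)\big).
\]
Thus $\E_Gf(\theta)/Z_n\to1$ in all four families, which proves the lemma for odd $N$.

For $N=2n+2$ we also need $Z_{n+1}/Z_n\to1$. By Heine's formula the integral of (\ref{eqn:OPE}) equals $n!\,\gamma_0\cdots\gamma_{n-1}$. So $Z_{n+1}/Z_n$ is the quotient of the values of $\gamma_n$ for $V=\ell_\theta$ and for $V=0$. Both tend to $2\pi$ by Proposition \ref{prop:OP}(a).
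\end{proof}

\end{document}
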